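\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\LGQ}{\operatorname{LGQ}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ccal}{\mathscr C}
\newcommand{\Gcal}{\mathscr G}
\newcommand{\Pcal}{\mathscr P}
\newcommand{\Zst}{\mathscr Z}
\newcommand{\qmp}{\mathcal Q}
\newcommand{\lift}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\spn}{\varkappa}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
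\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Properness for the Gauged Linear Sigma Model]{A Short Proof of Properness for the\\ Gauged Linear Sigma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Jarvis and Ruan proved that stable Landau-Ginzburg quasimaps to a proper GIT quotient form a proper Deligne-Mumford stack. We give a short proof, valid for every reductive gauge group and every stability parameter, including $0+$ in the absence of a good lift.

Boundedness follows from one elementary statement about invariants. Limits are found in two separate steps: the coarse curve is a limit of Hassett's weighted pointed curves, and the bundle and its section then extend over that curve by Abhyankar's lemma and Hartogs' theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
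\tableofcontents

\section{Introduction}

In 1993 Witten \cite{Wit93} introduced the gauged linear sigma model, in which a Calabi-Yau hypersurface and a Landau-Ginzburg orbifold appear as two phases of one theory. Two decades later Fan, Jarvis and Ruan \cite{FJR18} made the model into a curve-counting theory, by combining their quantum singularity theory with stable quotients and quasimaps \cite{MOP11,CKM14,CCK15}. Their invariants are integrals over a stack of \emph{Landau-Ginzburg quasimaps}, and their main theorem says that this stack is proper and Deligne-Mumford. The purpose of this article is to give a simpler proof of that theorem.

\subsection{Brief description of the result}

We start from the following data.
\begin{enumerate}
\item A reductive group $G\subseteq\GL(V)$, possibly disconnected, where $V=\CC^n$.
\item A subgroup $\CC^*_R\cong\CC^*$ of $\GL(V)$ that commutes with $G$ and meets it in a finite group. Then $\Gamma=G\,\CC^*_R$ is reductive and comes with an exact sequence
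\[
1\longrightarrow G\longrightarrow\Gamma\overset{\zeta}{\longrightarrow}\CC^*\longrightarrow1.
\]
\item A character $\theta$ of $G$ and a $\Gamma$-invariant closed subscheme $Z\subseteq V$ all of whose $\theta$-semistable points are stable. We write $Z^{ss}=Z^{ss}_G(\theta)$. The quotient $\Zst=[Z^{ss}/G]$ is a separated Deligne-Mumford stack \cite[Cor.~2.5]{MFK94}.
\item A parameter $\ve\in\QQ_{>0}\cup\{0+,\infty\}$ and a \emph{lift} of $\theta$, that is, a rational character $\lift$ of $\Gamma$ restricting to $\theta$. Unless $\ve=0+$, the lift must be \emph{good}: $V^{ss}_\Gamma(\lift)=V^{ss}_G(\theta)$.
\end{enumerate}
Let $\LGQ^{\ve,\lift}_{g,k}(\Zst,\beta)$ be the stack of $\ve$-stable LG-quasimaps of genus $g$ and degree $\beta$ with $k$ markings (see Section~\ref{sec:LGQ}).

\begin{thm}\label{thm:main}
The stack $\LGQ^{\ve,\lift}_{g,k}(\Zst,\beta)$ is Deligne-Mumford, separated and of finite type over $\CC$. If $\Zst$ is proper, then so is this stack.
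\end{thm}

When $Z=\Crit(W)$ is the critical locus of a superpotential, this is \cite[Thm.~1.1.1]{FJR18}. For general $Z$ it gives Theorems 5.3.1 and 5.4.1 of that paper. The proof has three ingredients.
\begin{enumerate}
\item \emph{Invariants on $Z\times V$.} Invariants distinguish a pair (stable point, nonzero vector) from all pairs whose vector is zero. Evaluating them on a quasimap bounds the degrees of the line subbundles of its vector bundle. This gives boundedness.
\item \emph{The coarse limit curve.} Invariants on $Z$ give a linear system on the coarse curve. If we mark the zeros of $r$ general members with weight $\ve/r$, then $\ve$-stability becomes Hassett's stability for weighted pointed curves. This determines the limit curve.
\item \emph{Extension over a given curve.} After base change, a quasimap has a unique generically semistable extension over any prestable model of its curve. Over the model found in (2), that extension is automatically stable.
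\end{enumerate}

The proof in \cite{FJR18} follows \cite{CKM14}. It bounds principal bundles by reducing them to a Borel subgroup, with a further argument for disconnected groups. It finds limits by trivializing the log-canonical bundle on an open set, taking a limit of twisted stable maps, contracting rational tails, and keeping track of trivializations and lengths through the contractions. Chang, Guo, Li, Li and Zhou \cite{CGLLZa} later proved the theorem for a larger class of stability conditions, which we do not treat. For non-Abelian groups their boundedness theorem is the subject of a second paper \cite{CGLLZb}, based on canonical parabolic reductions. Di Lorenzo and Inchiostro \cite{DI24} extend ordinary quasimaps to more general quotient stacks.

The argument below uses no Borel or parabolic subgroups and no semistability of principal bundles, and it never contracts a component of an orbicurve. It does not assume boundedness or properness for any stack of quasimaps or of twisted stable maps. The facts about moduli that it does use are stated in Section~\ref{sec:review}. From \cite{FJR18} we take only definitions.

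\subsection{Acknowledgments}

Several of the ideas come from earlier work. Marking hyperplane sections is the device of Fulton and Pandharipande \cite{FP97}. Linear systems with base points are related to Hassett's spaces in \cite{MM07,MOP11}, and to log pairs in \cite{HH25}. Proposition~\ref{pro:curve}, which we prove directly, is a known statement \cite{MOP11,Tod11}. Finding the coarse limit first and lifting it afterwards is the method of Abramovich and Vistoli \cite{AV02,AOV11}; the codimension-one step is isolated in \cite{BV24}, and the codimension-two step for principal bundles is in \cite{CS79,CKM14}. Describing a principal bundle by a vector bundle and a section of an affine bundle is standard \cite{Ram96}, as is evaluating invariants to obtain inequalities between degrees \cite{RR84}. The weight decomposition in Section~\ref{sec:single} is used in \cite{FJR18,CGLLZa}, and the latter also places $0+$ in one family with the other stability conditions.

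As far as we know, what is new is the proof of boundedness through Lemma~\ref{lem:inv} and the reduction of the whole valuative criterion to weighted pointed curves.

\section{Brief Review of Moduli of Curves}\label{sec:review}

We write $\omega$ for the \emph{log-canonical} bundle of a pointed curve or orbicurve. Nodes and markings are \emph{special} points. A $\QQ$-line bundle is \emph{ample} (\emph{nef}) if it has positive (nonnegative) degree on each component of each fiber.

Throughout, $R=\Bbbk[[t]]$, where $\Bbbk\supseteq\CC$ is algebraically closed, and $K$ is the fraction field of $R$. \emph{Base change} means adjoining a root of $t$. For a stack of finite type over $\CC$ with separated diagonal, the valuative criteria may be checked on these rings, up to base change \cite[\S7]{LMB00}. A \emph{model} of a smooth pointed curve $C_K$ is a prestable pointed curve $C$ over $R$ with generic fiber $C_K$. It is a normal surface with reduced central fiber $C_0$. Models exist after base change.

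\subsection{Curves}

\begin{thm}[Kontsevich; see \cite{FP97}]\label{thm:kon}
A pointed stable map to $\PP^N$ over $K$ extends, after base change, to a stable map over $R$.
\end{thm}

Let $w_i\in(0,1]$ be rational numbers with $2g-2+\sum w_i>0$. A nodal curve of genus $g$ with smooth points $x_i$, not necessarily distinct, is \emph{$w$-stable} if the divisor $\Delta=\sum w_ix_i$ has all coefficients at most $1$ and $K_C+\Delta$ is ample.

\begin{thm}[{Hassett \cite[Thm.~2.1, Prop.~3.7 and its proof]{Has03}}]\label{thm:has}
The $w$-stable curves form a proper Deligne-Mumford stack. If $C'$ is a Deligne-Mumford stable pointed curve over $R$ with smooth generic fiber, then there is a birational morphism $C'\to C$ onto a $w$-stable curve over $R$ with the same pointed generic fiber.
\end{thm}

\begin{lem}\label{lem:pluri}
For $a\ge0$, the lattice $\Lambda_a=H^0(C,\omega^a)\subset H^0(C_K,\omega^a)$ does not depend on the model $C$, and it commutes with base change. On a prestable pointed curve over a field or over $R$ with $\omega$ nef, the bundle $\omega^a$ is globally generated for $a\ge3$.
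\end{lem}

\begin{proof}
Let $y_i$ be the markings. Multiplication by $(dt/t)^a$ identifies sections of $\omega^a$ with $a$-canonical forms on the surface $C$ having logarithmic poles along $C_0+\sum y_i$. This pair is toroidal, hence log canonical. So such forms have at most logarithmic poles along the central fiber of any other model. This proves independence, and base change is flat. If $\omega$ is nef, then either $2g-2+k=0$ and $\omega$ is trivial, or $\omega^a$ is pulled back from the stabilization, where it is very ample for $a\ge3$ \cite{Knu83}.
\end{proof}

\subsection{Orbicurves}

An \emph{orbicurve} $\Ccal$ is a pointed balanced twisted curve \cite{AV02}, and $\rho\colon\Ccal\to C$ is the map to its coarse curve. We have $\rho^*\omega=\omega$. Near a marking, $\Ccal$ is a root stack of $C$. We use three foundational facts.

\begin{enumerate}
\item[(O1)] Orbicurves of genus $g$ with $k$ markings form an algebraic stack, locally of finite type, with separated diagonal of finite type. Those with a bounded number of components and bounded stabilizers form a bounded family \cite[\S1]{Ols07}. Only finitely many automorphisms of $\Ccal$ induce the identity on $C$ \cite[Prop.~7.1.1]{ACV03}.
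\item[(O2)] Vector bundles of rank $n$ on the fibers of a family of orbicurves form an algebraic stack, locally of finite presentation and with affine diagonal over the base \cite[Thm.~1.2]{HR19}.
\item[(O3)] A family of orbicurves with a chosen node and ordered branches is the same as a family of possibly disconnected orbicurves with two extra markings and a band-inverting isomorphism between their gerbes. The first family is a pushout of the second \cite[\S5.2, App.~A]{AGV08}. Gerbes banded by $\mu_r$ with a representable morphism to $\Zst$ form a stack $\overline I_{\mu_r}(\Zst)$. It is the $\mu_r$-rigidification of a stack finite over $\Zst$ \cite[\S3]{AGV08}, and hence it is separated.
\end{enumerate}

\section{Moduli Space}

\subsection{LG-quasimaps}\label{sec:LGQ}

We recall the definitions of \cite[\S4.2]{FJR18}. A \emph{triple} $(\Pcal,\sigma,\spn)$ on an orbicurve $\Ccal$ consists of a principal $\Gamma$-bundle $\Pcal$, a section $\sigma$ of $\Pcal\times_\Gamma Z$, and an isomorphism $\spn\colon\Pcal\times_\Gamma\CC_\zeta\to\omega$. Its \emph{base points} are the points that $\sigma$ sends outside $Z^{ss}$. Its \emph{degree} is the function $\chi\mapsto\deg(\Pcal\times_\Gamma\CC_\chi)$ on characters of $\Gamma$. We put
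\[
E=\Pcal\times_\Gamma V,\qquad L=\Pcal\times_\Gamma\CC_\lift.
\]
A regular function $f$ has \emph{weight} $\chi$ if $f(\gamma z)=\chi(\gamma)f(z)$. Such a function on $Z$ gives a section $\sigma^*f$ of $\Pcal\times_\Gamma\CC_\chi$. Our sign convention is that a point is $\chi$-semistable if some function of weight $\chi^m$, $m>0$, does not vanish there.

\begin{defn}
A \emph{prestable LG-quasimap} is an orbicurve with a triple such that $\Ccal\to B\Gamma$ is representable and the base points are finite in number and nonspecial.
\begin{enumerate}
\item For $\ve\in\QQ_{>0}$ it is \emph{$\ve$-stable} if $\omega\otimes L^\ve$ is ample and $\ve\ell(y)\le1$ at each base point $y$, where
\[
\ell(y)=\min\{\ord_y(\sigma^*f)/m \mid m>0,\ f\text{ has weight }\lift^m\}.
\]
\item It is \emph{$\infty$-stable} if it is $\ve$-stable for all large $\ve$.
\item It is \emph{$0+$-stable} if $\omega$ is nef and $L$ has positive degree on each component where $\omega$ has degree zero.
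\end{enumerate}
A family is a family of orbicurves with a triple whose geometric fibers are stable.
\end{defn}

Changing the lift tensors $L$ with a power of $\omega$, so it does not affect $0+$-stability.

\begin{rem}
We do not include sections of the marking gerbes in the data. Including them, as in \cite{FJR18}, replaces the moduli stack by the fiber product of its $k$ universal marking gerbes. This is a gerbe for a finite group, so Theorem~\ref{thm:main} for one convention implies it for the other.
\end{rem}

\subsection{A single stability condition}\label{sec:single}

Replacing $(\theta,\lift,\ve)$ by $(\theta^m,\lift^m,\ve/m)$ does not change stability, so we may assume that $\lift$ is an honest character. On any affine $\Gamma$-scheme, the functions of $G$-weight $\theta^m$ form, after a twist by $\lift^m$, a representation of $\Gamma/G=\CC^*$. Hence
\begin{equation}\label{eq:weights}
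\text{a function of $G$-weight $\theta^m$ is a sum of functions of weights $\lift^m\zeta^b$, $b\in\ZZ$.}
\end{equation}

\begin{lem}\label{lem:single}
Fix $\beta$. We may change $\lift$ and $\ve$, and choose finitely many functions $f_j$ on $Z$ of weights $\lift\zeta^{-a_j}$ with common zero locus $Z\setminus Z^{ss}$, so that the following hold, with $d=\beta(\lift)$.
\begin{enumerate}
\item We have $\ve\in\QQ_{>0}$, and either
\[
\text{\rm(I)}\ \text{ all }a_j=0,\qquad\text{or}\qquad\text{\rm(II)}\ \text{ all }a_j\ge3\text{ and }\ve d\le1.
\]
\item A prestable LG-quasimap with $\deg L\le d$ is stable in the original sense if and only if
\begin{equation}\label{eq:S}
\omega\otimes L^\ve\text{ is ample}\quad\text{and}\quad\ve\min_j\ord_y(\sigma^*f_j)\le1\text{ at each base point }y.
\end{equation}
In that case $L$ is nef and descends to the coarse curve, and in case {\rm(II)} the bundle $\omega$ is nef.
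\end{enumerate}
\end{lem}

\begin{proof}
For any such $f_j$ and any prestable LG-quasimap, some section $\sigma^*f_j$ of $L\otimes\omega^{-a_j}$ is nonzero at each special point and at each generic point. So stabilizers act trivially on $L$, which therefore descends, and on each component $D$ we have
\begin{equation}\label{eq:deg}
\deg_DL\ge a_j\deg_D\omega\quad\text{for some }j.
\end{equation}

Suppose that $\ve\ne0+$. The graded ring $A=\bigoplus_{m\ge0}A_m$ of functions of weights $\lift^m$ is finitely generated. After passing to a power of $\lift$, it is generated over $A_0$ by finitely many $f_j\in A_1$. They cut out $Z\setminus Z^{ss}$ because $\lift$ is good, and $\ell(y)=\min_j\ord_y\sigma^*f_j$. By \eqref{eq:deg}, $L$ is nef. Lengths and degrees are now integers and $\deg_D\omega\ge-2$, so \eqref{eq:S} is the same condition for all $\ve>2$. Thus $\ve=\infty$ may be replaced by $\ve=3$. This is case (I).

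Suppose that $\ve=0+$. After passing to a power, finitely many functions of $G$-weight $\theta$ cut out $Z\setminus Z^{ss}$. Let the $f_j$ be their components under \eqref{eq:weights}. Multiply $\lift$ by a large power of $\zeta$ to make all $a_j\ge3$, and then choose a rational $\ve>0$ with $\ve d\le1$. This is case (II).

For a $0+$-stable quasimap, $L$ is nef by \eqref{eq:deg}, so $\omega\otimes L^\ve$ is ample. A section $\sigma^*f_j$ that is nonzero on $D$ has at most $\deg_DL\le d$ zeros there, so \eqref{eq:S} holds. Conversely, assume \eqref{eq:S}. Then $\deg_DL\ge0$, by \eqref{eq:deg} if $\deg_D\omega\ge0$ and by ampleness otherwise. Hence $\deg_D\omega>-\ve\deg_DL\ge-\ve d\ge-1$. So $\omega$ is nef, and $0+$-stability follows from ampleness.
\end{proof}

We fix these choices and write $\theta=\lift|_G$. From now on, \emph{stable} means prestable, with $\deg L\le d$, and satisfying \eqref{eq:S}.

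\subsection{Triples as sections of an affine bundle}

Embed $\Gamma$ in $H=\GL(V)\times\CC^*$ by $\gamma\mapsto(\gamma,\zeta(\gamma))$, and let $Y=H\times_\Gamma Z$. This is an affine $H$-scheme of finite type, because $\Gamma$ is reductive. A vector bundle $E$ of rank $n$ on $\Ccal$, together with $\omega$, defines a principal $H$-bundle. Let $Y_E\to\Ccal$ be the associated bundle with fiber $Y$. It is affine over $\Ccal$.

\begin{lem}\label{lem:affine}
On a family of orbicurves $\pi\colon\Ccal\to T$, triples are equivalent to pairs consisting of a vector bundle $E$ of rank $n$ and a section of $Y_E$. For fixed $E$, these sections are represented by an affine $T$-scheme of finite presentation.
\end{lem}

\begin{proof}
A section of $Y_E$ is a reduction $\Pcal$ of the $H$-bundle to $\Gamma$ together with a section of $\Pcal\times_\Gamma Z$. A reduction is a $\Gamma$-bundle with isomorphisms $\Pcal\times_\Gamma V\cong E$ and $\Pcal\times_\Gamma\CC_\zeta\cong\omega$. This proves the first claim.

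By duality, the sections of a vector bundle $F$ are represented by the scheme $\Spec\Sym R^1\pi_*(F^\vee\otimes K_{\Ccal/T})$. Write $Y$ as the zero scheme of an equivariant polynomial map between two finite-dimensional $H$-modules. The sections of $Y_E$ then form the preimage of zero under a morphism between two such schemes.
\end{proof}

\section{Properties of the Moduli Space}

\subsection{Boundedness}

\begin{lem}\label{lem:inv}
Let $U$ be a finite-dimensional $\Gamma$-module. There are finitely many functions $F_i$ on $Z\times U$, of weights $\lift^{m_i}\zeta^{b_i}$ and homogeneous of degrees $n_i>0$ along $U$, with no common zero on $Z^{ss}\times(U\setminus0)$.
\end{lem}

\begin{proof}
Let $z\in Z^{ss}$ and $u\ne0$, and choose $f=f_j$ with $f(z)\ne0$. All $G$-stabilizers on the affine scheme $Z_f\times U$ are finite, so all orbits in it are closed. Hence some $G$-invariant function on it vanishes on $Z_f\times0$ but not at $(z,u)$. Multiplying by a high power $f^m$, we get a function on $Z\times U$ of $G$-weight $\theta^m$ that vanishes at $(z,0)$ but not at $(z,u)$. Decompose it by degree along $U$ and by \eqref{eq:weights}. Some component of positive degree is nonzero at $(z,u)$. Finitely many such components suffice, because $Z\times U$ is Noetherian.
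\end{proof}

Fix $g$ and $k$, and put $\delta=2g-2+k+\ve d$. On each component $D$ of a stable LG-quasimap we have $0\le\deg_DL\le d$ and $-2\le\deg_D\omega\le\delta$.

\begin{cor}\label{cor:vanish}
There is a constant $c$ with the following property. For every stable LG-quasimap and every line bundle $M$ of degree greater than $c$ on each component, $\Hom(M,E)=\Hom(M,E^\vee)=0$.
\end{cor}

\begin{proof}
Let $U$ be $V$ or $V^\vee$, and let $\varphi\colon M\to\Pcal\times_\Gamma U$ be nonzero. At the generic point of some component $D$, the map $\varphi$ is nonzero and $\sigma$ is semistable. So some $F_i(\sigma,\varphi)$ is a nonzero section of $L^{m_i}\otimes\omega^{b_i}\otimes M^{-n_i}$ on $D$. Hence
\[
n_i\deg_DM\le m_i\deg_DL+b_i\deg_D\omega,
\]
and the right side is bounded.
\end{proof}

\begin{thm}\label{thm:bounded}
All stable LG-quasimaps over $\CC$ of genus $g$ with $k$ markings occur in one family of orbicurves with a triple over a scheme of finite type.
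\end{thm}

\begin{proof}
We first bound the curves. The degrees of $\omega\otimes L^\ve$ on the components are positive, lie in the discrete group $\ZZ+\ve\ZZ$, and have sum at most $\delta$. So the number of components is bounded. The stabilizer of a special point embeds in $\Gamma$ by representability. It lies in $G$ because it acts trivially on $\omega$, and it fixes a point of $Z^{ss}$. So its order is at most the largest order $e$ of a stabilizer of $\Zst$. By (O1), the orbicurves occur in one family over a scheme $S$ of finite type.

Each orbicurve carries a line bundle $N$ on whose fibers all stabilizers act faithfully. Indeed, on the normalization take the sum of the markings and of the differences $p'-p''$ of the two preimages of each node; its line bundle glues because the nodes are balanced. By spreading out and Noetherian induction, we may choose $S$ so that such an $N$ exists on the whole family, as does a relatively very ample bundle $A$ on the coarse family. Their degrees on components of fibers are bounded.

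Next we bound the vector bundles. Let $F$ be $E$ or $E^\vee$, and let $F_{(i)}=\rho_*(F\otimes N^{-i})$ for $0\le i<e$. By Corollary~\ref{cor:vanish} and Serre duality on $\Ccal$, there is an $m>0$, independent of the quasimap, such that
\[
H^0(F_{(i)}\otimes A^{-m})=0\quad\text{and}\quad H^1(F_{(i)}\otimes A^{m-1})=0.
\]
By the second equation and Castelnuovo-Mumford regularity, $F_{(i)}\otimes A^m$ is globally generated. By the first, its sections inject into their restrictions to a general divisor in $|A^{2m}|$. So they form a space of dimension at most $h=2mn\max_S\deg A$.

The map $\bigoplus_i\rho^*F_{(i)}\otimes N^i\to F$ is surjective, since every character of every stabilizer occurs in some $N^i$. Thus both $E$ and $E^\vee$ are quotients of the fixed bundle
\[
\Gcal=\bigoplus_{0\le i<e}(N^i\otimes\rho^*A^{-m})^{\oplus h}.
\]
So $E$ is the image of a map $\psi\colon\Gcal\to\Gcal^\vee$ with $\wedge^{n+1}\psi=0$ and $\wedge^n\psi$ nowhere zero. Such maps form an $S$-scheme of finite type, and their images form a family of vector bundles. Now apply Lemma~\ref{lem:affine}.
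\end{proof}

\subsection{Finite type}

\begin{thm}\label{thm:finite}
The stack $\LGQ^{\ve,\lift}_{g,k}(\Zst,\beta)$ is algebraic and of finite type, with separated diagonal of finite type.
\end{thm}

\begin{proof}
By (O1), (O2) and Lemma~\ref{lem:affine}, orbicurves with a triple form an algebraic stack, locally of finite type, with such a diagonal. Our stack is open in it. Indeed, the degree is locally constant. Ampleness is open, and so is representability, which says that the stabilizers act faithfully on $E$. The base locus is proper over the base of a family, so it is an open condition that it be finite and miss the special points. The inequality in \eqref{eq:S} is then open, by upper semicontinuity of vanishing orders.

By Theorem~\ref{thm:bounded}, all $\CC$-points of our stack lie in one quasi-compact open substack, which must therefore be the whole stack.
\end{proof}

\subsection{Limits}

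\subsubsection{The coarse curve}

A \emph{system} on a prestable pointed curve $(C,y_1,\dots,y_k)$ is a line bundle $L$ with sections $s_0,\dots,s_N$. It is \emph{stable} if $\omega\otimes L^\ve$ is ample and the common zeros $y$ of the $s_i$ are finite in number, are nonspecial, and satisfy $\ve\min_i\ord_ys_i\le1$. Over $R$ we require this on both fibers.

\begin{pro}\label{pro:curve}
A stable system on a smooth pointed curve $C_K$ extends, after base change, to a stable system on some model $C$. Any two such models become isomorphic, as models of $C_K$, after base change.
\end{pro}

\begin{proof}
Fix an integer $r\ge\max(3,\ve)$. In each half of the proof, $h_1,\dots,h_r$ are general $\Bbbk$-linear combinations of the $s_i$.

\emph{Uniqueness.} Take two stable extensions. By Bertini's theorem, on either central fiber $\dv h_a$ is the base divisor plus a reduced divisor, and these $r$ reduced divisors miss one another, the base points and the special points. Hence
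\[
\Delta=\sum_iy_i+\frac\ve r\sum_a\dv h_a
\]
has coefficients at most $1$ on both central fibers. Also $K_C+\Delta$ has the class of $\omega\otimes L^\ve$, which is ample. The divisors $\dv h_a$ have no vertical components, so after base change they are sums of sections determined by the generic fiber. Thus the two models are $w$-stable curves, for weights $1$ and $\ve/r$, with the same generic fiber. They are isomorphic by Theorem~\ref{thm:has}.

\emph{Existence.} After base change, the base divisor on $C_K$ is $\sum\ell_ib_i$ with distinct $K$-points $b_i$ and $0<\ve\ell_i\le1$. The moving part defines $\phi\colon C_K\to\PP^N$. With the $y_i$ and $b_i$ marked, this is a stable map: if $\phi$ is constant, then $\deg L=\sum\ell_i$, and so $2g-2+k+\#\{b_i\}\ge2g-2+k+\ve\deg L>0$. By Theorem~\ref{thm:kon} it extends to a stable map $\phi\colon C'\to\PP^N$.

By Bertini's theorem and Hensel's lemma, the general hyperplanes $h_a$ cut out disjoint sections $x_{a\nu}$ of $C'$ that miss the nodes, the $y_i$ and the $b_i$. With all these sections marked, $C'$ is Deligne-Mumford stable, because $r\ge3$. Give $y_i$ weight $1$, give $b_i$ weight $\ve\ell_i$, and give $x_{a\nu}$ weight $\ve/r$. The total weight is $k+\ve\deg L>2-2g$. Let $C'\to C$ be the morphism of Theorem~\ref{thm:has}.

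On $C$, each divisor $D_a=\sum_i\ell_ib_i+\sum_\nu x_{a\nu}$ misses the nodes and the $y_i$. Extend $L$ to $C$ as $\mathcal O(D_1)$, by means of the section $h_1$. On $C'$ the rational functions $s_i/h_1$ have no vertical poles, and the $h_a/h_1$ have no vertical zeros or poles. The same is true on $C$, because $C'\to C$ is an isomorphism over the generic points of $C_0$. So the $s_i$ extend to sections of $L$, and $\dv h_a=D_a$. At each point $y$ of $C_0$ we now have
\[
\ve\min_i\ord_y(s_i|_{C_0})\le\frac\ve r\sum_a\operatorname{mult}_y(D_a|_{C_0})\le1
\]
by $w$-stability, and $h_1$ has finitely many zeros on $C_0$, none of them special. Finally, $\omega\otimes L^\ve$ has the class of $K_C+\sum y_i+\frac\ve r\sum D_a$, which is ample by $w$-stability.
\end{proof}

\subsubsection{The bundle and its section}

Let $\qmp_K$ be a stable LG-quasimap over $K$ on a smooth orbicurve $\Ccal_K$, and let $C$ be any model of its coarse pointed curve. An \emph{extension of $\qmp_K$ over $C$} is an orbicurve over $R$ with coarse curve $C$, together with a representable triple, whose generic fiber is $\qmp_K$ and whose section is semistable at the generic points of $C_0$. Base points at special points are allowed.

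\begin{pro}\label{pro:extend}
Any two extensions of $\qmp_K$ over $C$ are isomorphic, by an isomorphism that is the identity on $\qmp_K$. If $\Zst$ is proper, then an extension exists after base change.
\end{pro}

\begin{proof}
\emph{The orbifold structure.} Let $C^\natural$ be the orbicurve obtained from $C$ by taking the same roots along the markings as in $\Ccal_K$, and by replacing each node $xy=t^m$ with
\[
[\{uv=t\}/\mu_m],\qquad x=u^m,\quad y=v^m.
\]
It is regular. It does not depend on coordinates, because the punctured chart is the universal cover of the punctured strict henselization of the node. The orbicurves with coarse curve $C$ and generic fiber $\Ccal_K$ have charts $[\{u'v'=t^a\}/\mu_{m/a}]$ with $a\mid m$. They are obtained from $C^\natural$ by dividing each chart by a subgroup $\mu_a\subseteq\mu_m$, so that $u'=u^a$ and $v'=v^a$.

The group $\mu_a$ acts freely away from the origin. So a vector bundle $E$ on $C^\natural$ descends exactly when $\mu_a$ acts trivially on its fiber there. A section of $Y_E$ then descends too, because $Y$ is affine. The resulting triple is representable at the node exactly when $\mu_a$ is the whole kernel of the action on the fiber. Along a marking, representability is inherited from the generic fiber. Hence extensions over $C$ correspond to triples on $C^\natural$ that extend $\qmp_K$ and are semistable at the generic points of $C_0$.

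\emph{Uniqueness.} Let $\mathcal O$ be the local ring of $C$ at a generic point of $C_0$. It is a discrete valuation ring with uniformizer $t$. Trivialize $\omega$ near this point. Then $\spn$ becomes a reduction of $\Pcal$ to $G$, so a triple without base points is the same as a morphism to $\Zst$. Since $\Zst$ is separated, the generic isomorphism between two extensions extends over each $\mathcal O$. It is thus defined on $C^\natural$ outside finitely many closed points. Isomorphisms between two $\Gamma$-bundles are sections of an affine morphism, so it extends everywhere by Hartogs' theorem. It respects $\sigma$ and $\spn$ by density.

\emph{Existence.} As above, $\qmp_K$ gives a point of $\Zst$ over the fraction field of $\mathcal O$. By properness, it extends over a discrete valuation ring $\mathcal O'$ that dominates $\mathcal O$ in a finite field extension. Adjoin to $R$ a root of $t$ whose order is divisible by the ramification indices of all these extensions, one for each component of $C_0$. By Abhyankar's lemma, we may now take $\mathcal O'$ \'etale over $\mathcal O$. The generic descent datum extends over the regular scheme $\Spec(\mathcal O'\otimes_{\mathcal O}\mathcal O')$, because $\Zst$ has finite diagonal. So the point extends over $\mathcal O$ itself.

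Form $C^\natural$ after this base change. Spreading out and gluing to $\qmp_K$ gives a triple on $C^\natural$ outside finitely many closed points of the central fiber. The reflexive extension of its vector bundle $E$ is locally free, because $C^\natural$ is regular of dimension two. The section of the affine morphism $Y_E\to C^\natural$ extends by Hartogs' theorem. By Lemma~\ref{lem:affine}, this is the required triple.
\end{proof}

\subsubsection{Stability of the extension}

Keep $\qmp_K$ as above, and assume that $C_K$ has a model. Choose a basis of each lattice $\Lambda_{a_j}$ of Lemma~\ref{lem:pluri}; in case (I) take the basis $\{1\}$. The \emph{system of $\qmp_K$} is the bundle $L$ on $C_K$ with the sections
\begin{equation}\label{eq:system}
\tau\cdot\sigma^*f_j,\qquad\text{for all $j$ and all $\tau$ in the basis of }\Lambda_{a_j}.
\end{equation}
It is stable, because the $\tau$ generate $\omega^{a_j}$ on $C_K$.

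\begin{lem}\label{lem:compare}
An extension $\qmp$ of $\qmp_K$ over $C$ is stable if and only if the system of $\qmp_K$ extends to a stable system on $C$.
\end{lem}

\begin{proof}
In case (II), either condition makes $\omega$ nef on $C$. For $\qmp$ this is Lemma~\ref{lem:single}. The bundle of a stable system is nef, so there too $\deg_D\omega>-\ve d\ge-1$. By Lemma~\ref{lem:pluri}, we may therefore assume in both cases that the $\tau$ generate $\omega^{a_j}$ on $C$. The sections \eqref{eq:system} of the bundle $L$ of $\qmp$ then generate the same ideal as the $\sigma^*f_j$. So $\qmp$ is stable if and only if $L$ with these sections is the pullback of a stable system on $C$.

It remains to see that any stable system $(L',s)$ on $C$ extending the system of $\qmp_K$ pulls back to this one. The bundles $\rho^*L'$ and $L$ agree on the generic fiber. They also agree at each generic point of $C_0$, where both are generated by the given sections. The total space of the orbicurve is normal, so they agree everywhere.
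\end{proof}

\subsubsection{Nodal generic fibers}

Now let $\qmp_K$ be any stable LG-quasimap over $K$. After base change, its nodes and their branches are defined over $K$. Normalize $\Ccal_K$ and mark the preimages of the nodes. The bundle $\omega$ pulls back to $\omega$ and $L$ is nef, so we obtain stable LG-quasimaps $\qmp_K^v$ on smooth connected orbicurves.

\begin{lem}\label{lem:nodal}
Stable families over $R$ extending $\qmp_K$ are equivalent to collections of stable families extending the $\qmp^v_K$.
\end{lem}

\begin{proof}
In a family extending $\qmp_K$, each node of the generic fiber persists over $R$. By (O3), such a family amounts to families extending the $\qmp_K^v$, together with a gluing of the two marking gerbes $\Sigma',\Sigma''$ over each node and of the triples on them. The glued family is stable exactly when the pieces are. So we must show that the gluing given over $K$ extends uniquely over $R$.

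Trivialize $\omega$ on $\Sigma'$ by the residue and on $\Sigma''$ by minus the residue. There are no base points on these gerbes, so the triples become representable morphisms $\Sigma'\to\Zst$ and $\Sigma''\to\Zst$. After inverting the band of $\Sigma''$, these are two $R$-points of $\overline I_{\mu_r}(\Zst)$, where $r$ is the order of the node. A gluing is precisely an isomorphism between them. It extends uniquely because $\overline I_{\mu_r}(\Zst)$ is separated.
\end{proof}

\subsection{Separatedness}

\begin{thm}\label{thm:sep}
The stack $\LGQ^{\ve,\lift}_{g,k}(\Zst,\beta)$ is separated and Deligne-Mumford.
\end{thm}

\begin{proof}
Take two stable families over $R$ with the same generic fiber. By Lemma~\ref{lem:nodal} we may assume that the generic curve is smooth. By Lemma~\ref{lem:compare} and Proposition~\ref{pro:curve}, the two families have the same coarse curve after base change. By Proposition~\ref{pro:extend} the generic isomorphism then extends. So the stack is separated.

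In particular, the automorphism group of a stable LG-quasimap over $\CC$ is proper. It is also affine. Indeed, it acts linearly on the sections of a power of $\omega\otimes L^\ve$ that is very ample on $C$. The kernel acts trivially on $C$, so by (O1) it is an extension of a finite group by a closed subgroup of the affine group $\Aut(E)$. A proper affine group is finite, and in characteristic zero it is reduced. Hence the stack is Deligne-Mumford.
\end{proof}

\subsection{Properness}

\begin{thm}\label{thm:proper}
If $\Zst$ is proper, then $\LGQ^{\ve,\lift}_{g,k}(\Zst,\beta)$ is proper.
\end{thm}

\begin{proof}
We must extend a stable LG-quasimap $\qmp_K$ over $R$, after base change. By Lemma~\ref{lem:nodal} we may assume that its curve is smooth. By Proposition~\ref{pro:curve}, its system extends to a stable system on some model $C$. By Proposition~\ref{pro:extend}, $\qmp_K$ has an extension over $C$. By Lemma~\ref{lem:compare}, that extension is stable. The degree is constant in families.
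\end{proof}

Theorems~\ref{thm:finite}, \ref{thm:sep} and \ref{thm:proper} together prove Theorem~\ref{thm:main}.

\section{Examples}

\subsection{The quintic in the LG phase}

Let $G=\CC^*$ act on $(x_1,\dots,x_5,p)$ with weights $(1,\dots,1,-5)$, let $\CC^*_R$ act with weights $(0,\dots,0,1)$, and let $W=p\sum x_i^5$. In the phase $\{p\ne0\}$, the weight $\lift$ of $p$ is a good lift, and the single function $f_1=p$ suffices in Lemma~\ref{lem:single}. The system of a quasimap is then one section, so no hyperplanes appear. The coarse limit curve is simply Hassett's limit of $C_K$ with the weighted divisor $\sum y_i+\ve\dv(\sigma^*p)$.

\subsection{A non-Abelian example}

Let $G=\GL_r$ act on $r\times m$ matrices with columns $A_1,\dots,A_m$, and let $\theta=\det$, so that the quotient is a Grassmannian. For $U=(\CC^r)^\vee$, the functions of Lemma~\ref{lem:inv} may be taken to be the $u(A_i)$. For $U=\CC^r$ they may be taken to be the $\det(u,A_{i_2},\dots,A_{i_r})$. On a smooth curve, the proof of Corollary~\ref{cor:vanish} then gives two familiar facts about a generically generated vector bundle: its quotient line bundles have nonnegative degree, and its line subbundles have degree at most that of its determinant.

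\end{document}
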